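# Overdetermined problems on the two-sphere: infinitely many maxima force rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar and Marín proved that an analytic $f$-extremal domain in $\mathbb S^2$ whose solution has an isolated closed curve of maxima is rotationally or antipodally symmetric. They expected non-rotational antipodal examples to exist. We show that there are none. Our proof works for every locally Lipschitz $f(u,|\nabla u|)$ and uses the Neumann condition on only one side of the curve. For every locally Lipschitz $f(u)$, we show that infinitely many maximum points already force rotational symmetry. This rests on a local theorem: the critical set of a nonconstant solution of $\Delta u+f(u)=0$ on an analytic surface consists of isolated points and analytic curves, even when $f$ is only Lipschitz.

## 1. Introduction

Let $\Omega\subset\mathbb S^2$ be a connected open set with nonempty $C^2$ boundary, and let $f:[0,\infty)^2\to\mathbb R$ be locally Lipschitz. We consider solutions $u\in C^2(\overline\Omega)$ of
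$$\Delta u+f(u,|\nabla u|)=0\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
The domain is called *$f$-extremal* if, in addition,
$$|\nabla u|\ \text{ is constant on each component of }\partial\Omega. \tag{2}$$
The constants may differ and may vanish. Put $M=\max u$ and $\operatorname{Max}(u)=\{u=M\}$. We call $(\Omega,u)$ *rotationally symmetric* if it is invariant under all rotations about some axis. Then $\Omega$ is a cap or a band.

### Known results

Serrin's theorem [Se] extends to domains in a hemisphere [KP], but not to the whole sphere. There are non-rotational extremal annuli for $f\equiv1$ [FMW], and non-rotational extremal discs for other nonlinearities [RSW].

Agostiniani, Borghini and Mazzieri [ABM] discovered that symmetry is restored, for the torsion problem on planar rings, if $\operatorname{Max}(u)$ is infinite. Espinar and Marín proved the analogue for spherical annuli and $f=2u$ in [EM1]. The best results I know for general $f$ are those of [EM2], where $f$, $u$ and $\partial\Omega$ are real analytic and (1)–(2) hold.

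* **[EM2, Theorem A].** If a simple closed curve is an isolated component of $\operatorname{Max}(u)$, then $(\Omega,u)$ is rotationally symmetric *or antipodally symmetric*. If $f(s,0)>0$ for $s>0$, it suffices that $\operatorname{Max}(u)$ be infinite.
* **[EM2, Theorem C].** Suppose that $f\equiv1$, or that $f=f(u)$ satisfies $f(s)\ge sf'(s)$ and $f'(s)\ge2$ for $s>0$. If $\operatorname{Max}(u)$ is infinite, then $(\Omega,u)$ is rotationally symmetric.

In [EM2, §1.2] the authors state their belief that, for some $f$, there is a non-rotational antipodally symmetric solution with a curve of maxima.

The comparison method behind Theorem C has since been extended to manifolds with a lower Ricci bound [EGM]. For annuli with $f=2u$ and equal Neumann constants, Parise and Zhu [PZ] proved symmetry with no hypothesis on $\operatorname{Max}(u)$; see also [So]. By [FMW], no such statement holds for general $f$.

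### New results

**Theorem 1.** *Let $u$ solve (1), and suppose that $\operatorname{Max}(u)$ contains a simple closed curve $\gamma$. Let $G$ be a component of $\mathbb S^2\setminus\gamma$ of area at most $2\pi$. If $|\nabla u|$ is constant on each component of $\partial\Omega$ contained in $G$, then $(\Omega,u)$ is rotationally symmetric.*

Such a component $G$ always exists. Thus the antipodal alternative can be deleted from Theorem A, and the examples expected in [EM2] do not exist. Analyticity, the isolation of $\gamma$, and the Neumann condition outside $G$ are also unnecessary.

**Theorem 2.** *Let $u$ solve (1)–(2). Assume that $f$ does not depend on $|\nabla u|$, or that $u$ is real analytic in $\Omega$. Then $\operatorname{Max}(u)$ is finite or $(\Omega,u)$ is rotationally symmetric.*

So the conclusion of Theorem C holds for **every** locally Lipschitz $f(u)$. The passage from an infinite set to a curve uses the following result.

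**Theorem 3.** *Let $u$ be a nonconstant $C^2$ solution of $\Delta u+f(u)=0$ on a connected real-analytic Riemannian surface, with $f:\mathbb R\to\mathbb R$ locally Lipschitz. Near each non-isolated critical point, the critical set of $u$ is a regular real-analytic open arc through that point.*

For analytic $f$, statements of this kind are known and rest on the analyticity of $u$; see [AG]. I know of no earlier version even for $f\in C^\infty$. Smooth dependence on position cannot be allowed. Indeed, $y^2/2+h(x)$ has Laplacian $1+h''(x)$, and for smooth $h\ge0$ its zero set can be any closed subset of a line.

When $f$ depends on the gradient and $u$ is not analytic, our results still require a closed curve of maxima. We do not treat the CMC analogue [EM2, Theorem B].

### Methods

For Theorem 1 we use the idea of [EM2] of lifting to the universal cover of $\mathbb S^2\setminus\{\pm e\}$. The new point is that the poles $\pm e$ may lie on $\gamma$. We extend $M-u$ by zero across $\gamma$ as a supersolution and use the small-domain maximum principle, as in [BN]. No boundary lemma is then needed on $\gamma$ or at the poles. The components of $\partial\Omega$ are handled as in [Se, Re, Si].

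For Theorem 3 we approximate $u$ to increasing order by exact solutions that have a critical curve, on domains of fixed size. These are built with complex characteristics, an idea going back to H. Lewy.

## 2. Preliminaries

We use the strong maximum principle, Hopf's lemma, and two classical facts about real $C^2$ functions satisfying
$$|\Delta\varphi|\le C(|\varphi|+|\nabla\varphi|). \tag{3}$$
The difference of two solutions of our equation satisfies (3) locally. The form of (3) is preserved in isothermal coordinates.

**Hartman–Wintner theorem** [HW]. If $\varphi(0)=0$ and $\nabla\varphi(0)=0$, then either $\varphi\equiv0$ near $0$, or $\varphi_z=cz^m+o(|z|^m)$ with $c\ne0$ and an integer $m\geq1$.

This gives *unique continuation*: two solutions on a connected open set coincide if their values and gradients agree on a subset with an accumulation point in that open set.

**Serrin's corner lemma** [Se], [GNN, Lemma S]. Suppose that, near $q$, an open set $O$ is a right-angled corner bounded by two $C^2$ arcs. Let $\varphi\in C^2(\overline O)$ satisfy (3), with $\varphi>0$ in $O$ and $\varphi(q)=0$. Then the first and second derivatives of $\varphi$ at $q$ do not all vanish.

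For a solution of (1), let $\operatorname{Sym}$ be the closed subgroup of $O(3)$ preserving $\Omega$ and $u$.

**Lemma 4.** *If $R\in O(3)$ and $u\circ R=u$ on a nonempty open subset of $\Omega\cap R^{-1}\Omega$, then $R\in\operatorname{Sym}$.*

*Proof.* By unique continuation, $u\circ R=u$ on a component $O$ of $\Omega\cap R^{-1}\Omega$. If $x\in\Omega\cap\overline O$, then $u(Rx)=u(x)>0$. Hence $Rx\in\Omega$ and $x\in O$. Thus $O=\Omega$, and in the same way $O=R^{-1}\Omega$. ∎

**Lemma 5.** *If $\operatorname{Max}(u)$ is infinite, then $f(M,0)>0$, and $\operatorname{Max}(u)$ is locally contained in a regular $C^1$ arc. The arc is analytic if $u$ is.*

*Proof.* At a maximum point, $f(M,0)=-\Delta u\ge0$. If $f(M,0)=0$, the constant $M$ solves the equation. Unique continuation then gives $u\equiv M$, which is false. So at each maximum point $u_{yy}\neq0$ in suitable coordinates. The required arc is $\{u_y=0\}$. ∎

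In particular, a simple closed curve in $\operatorname{Max}(u)$ is an embedded $C^1$ curve.

## 3. Proof of Theorem 1

**Proposition 6.** *Under the hypotheses of Theorem 1, let $e,-e\notin G$. Then $\operatorname{Sym}$ contains the reflection in some plane through $\pm e$.*

*Proof.* Suppose that it contains no such reflection.

**The lift.** Let $N=(0,\pi)\times\mathbb R$, with metric $dt^2+\sin^2t\,d\theta^2$, be the universal cover of $\mathbb S^2\setminus\{\pm e\}$. Since $G$ is simply connected, it lifts isometrically to an open set $\widetilde G\subset N$, which we identify with $G$.

The function $\theta$ is bounded on $\widetilde G$. Indeed, each point of $\overline G$ has a neighbourhood whose intersection with $G$ is connected and misses some meridian. At a pole lying on $\gamma$, take the meridian in the direction of the outer normal of $G$. On each such intersection $\theta$ varies by at most $2\pi$, and $\overline G$ is compact.

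Define $v:N\to[0,M]$ by
$$v=M-u\ \text{ on } G\cap\Omega,\qquad v=M\ \text{ on }G\setminus\Omega,\qquad v=0\ \text{ on }N\setminus\widetilde G .$$
Put $K=\{v=M\}$, $P=\{0<v<M\}$ and $g(s,p)=f(M-s,p)$. The set $K$ is a finite, possibly empty, union of disjoint closed $C^2$ discs. The function $v$ is $C^2$ up to $\partial K$ from outside, and $|\nabla v|$ is constant on the boundary of each disc. For $s>0$ the set $\{v\ge s\}$ is compact.

Since $u=M$ and $\nabla u=0$ on $\gamma$, we have $v\in C^{1,1}_{\rm loc}(N\setminus K)$. Since $g(0,0)>0$,
$$\Delta v\le g(v,|\nabla v|)\quad\text{a.e. in }N\setminus K,\quad\text{with equality in }P. \tag{4}$$

For $q=(t,\theta)$ and $\mu\in\mathbb R$, put
$$q^\mu=(t,2\mu-\theta),\qquad N_\mu=\{\theta<\mu\},\qquad w_\mu(q)=v(q^\mu)-v(q).$$
We have $w_\mu\ge0$ in $N_\mu$ for $\mu\le\inf_{\widetilde G}\theta$, and this fails for large $\mu$. So there is a largest $\lambda\in\mathbb R$ such that $w_\mu\ge0$ in $N_\mu$ for all $\mu\le\lambda$. We show that $\lambda$ can be increased, which is a contradiction. Write $K^\lambda$ for the reflection of $K$.

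**Step 1: $w_\lambda>0$ in $P\cap N_\lambda$.** If $w_\lambda(q)=0$ there, then $q^\lambda\in P$, so $w_\lambda$ satisfies (3) near $q$. By the strong maximum principle it vanishes near $q$. The map $q\mapsto q^\lambda$ covers a reflection in a plane through $\pm e$. By Lemma 4 this reflection lies in $\operatorname{Sym}$, contrary to our assumption.

**Step 2: if $q\in K\cap N_\lambda$, then $q^\lambda\in\operatorname{int}K$.** For $\theta(q)\le\mu\le\lambda$ we have $v(q^\mu)\ge v(q)=M$. Hence $q$ and $q^\lambda$ lie in the same disc of $K$, and $K\cap N_\lambda\subset K^\lambda$.

Suppose that $q^\lambda\in\partial K$. Then $q\in\partial K$, and $K$ is internally tangent to $K^\lambda$ at $q$. Let $O$ be the part of a small neighbourhood of $q$ lying outside $K^\lambda$. In $O$, the function $w_\lambda$ satisfies (3) and is positive by Step 1. It vanishes at $q$. So does its gradient, because $|\nabla v(q)|=|\nabla v(q^\lambda)|$. This contradicts Hopf's lemma.

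**Step 3: at each $q\in\partial K\cap\{\theta=\lambda\}$, the vector $\partial_\theta$ points strictly into $K$.** It cannot point strictly outwards, since $K\cap N_\lambda\subset K^\lambda$. Suppose that it is tangent to $\partial K$.

Let $\tau$ and $n$ be the unit tangent and normal of $\partial K$. Both $v$ and $\partial_nv$ are constant along this boundary curve, so $\partial_\tau v=0$ and $\nabla^2v(\tau,n)=0$. The 2-jet of $v$ at $q$ is therefore invariant under the reflection, and $w_\lambda$ has zero 2-jet at $q$. Near $q$, the set $N_\lambda\setminus K^\lambda$ is a right-angled corner in which $w_\lambda$ is positive and satisfies (3). This contradicts the corner lemma.

**Step 4: for $\mu>\lambda$ close to $\lambda$, $q\in K\cap N_\mu$ implies $q^\mu\in K$.** Otherwise there are $\mu_n\downarrow\lambda$ and $q_n\in K\cap N_{\mu_n}$ with $q_n^{\mu_n}\notin K$ and $q_n\to q\in K$. Then $q^\lambda\notin\operatorname{int}K$, so $q\in\partial K\cap\{\theta=\lambda\}$ by Step 2. By Step 3, $K$ has the form $\{\theta\ge h(t)\}$ near $q$. Hence $q_n^{\mu_n}\in K$ for large $n$, a contradiction.

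**Step 5: conclusion.** For such $\mu$, let $E_\mu=\{q\in N_\mu:w_\mu(q)<0\}$. If $q\in E_\mu$, then $q^\mu\notin K$, and so $q\in P$ by Step 4. By (4),
$$\Delta w_\mu\le L(|w_\mu|+|\nabla w_\mu|)\quad\text{a.e. in }E_\mu,$$
with $L$ independent of $\mu$. By Step 1, each point of $P\setminus\{\theta=\lambda\}$ lies outside $E_\mu$ once $\mu$ is close to $\lambda$. As $P$ has finite area, $|E_\mu|\to0$ when $\mu\downarrow\lambda$.

For $s>0$, the function $\xi=(-w_\mu-s)^+$ on $N_\mu$ has compact support in $E_\mu$. With norms in $L^2(E_\mu)$, the Sobolev inequality on $G$ gives $\|\xi\|\le\beta\|\nabla\xi\|$, where $\beta=C_G|E_\mu|^{1/2}$. Also
$$\|\nabla\xi\|^2=\int\xi\,\Delta w_\mu\le L\|\xi\|\big(\|w_\mu\|+\|\nabla\xi\|\big).$$
If $L\beta\le\frac12$, it follows that $\|\xi\|\le2L\beta^2\|w_\mu\|$. Letting $s\to0$, we conclude that $E_\mu$ is empty for all $\mu>\lambda$ close to $\lambda$. This contradicts the choice of $\lambda$. ∎

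*Proof of Theorem 1.* An infinite closed subgroup of $O(3)$ contains all rotations about some axis. So suppose that $\operatorname{Sym}$ is finite. By Proposition 6, the set $X=\mathbb S^2\setminus(G\cup-G)$ lies in finitely many great circles.

Let $G'$ be the other component of $\mathbb S^2\setminus\gamma$. The open set $G'\cap-G'\subset X$ must be empty, so $-G'\subset\operatorname{int}\overline G=G$. Since $|G|\le2\pi\le|G'|$ and both are $C^1$ domains, $-G'=G$. Hence $X=\gamma$.

By Baire's theorem, some arc of $\gamma$ lies in a great circle. Let $R$ be any sufficiently small rotation preserving that circle. On a subarc, $u$ and $u\circ R$ both have value $M$ and zero gradient. Unique continuation and Lemma 4 give $R\in\operatorname{Sym}$. So $\operatorname{Sym}$ is infinite, a contradiction. ∎

## 4. Proof of Theorems 3 and 2

The notation from here on is independent of Section 3.

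### Normalization

Let $u$ be as in Theorem 3, and consider a non-isolated critical point, with critical value $u_0$. Then $f(u_0)\neq0$, since otherwise the Hartman–Wintner theorem would apply to $u-u_0$. The Hessian at this point is degenerate, so it has rank one.

Choose an analytic isothermal coordinate $z=x+iy$ centred at the point, with conformal factor $1$ at $0$ and with $\partial_x$ in the kernel of the Hessian. On $Q=\{|z|<3\}$ put
$$v(z)=-\frac{4\,(u(rz)-u_0)}{f(u_0)\,r^2}.$$
Then $v$ has the same 2-jet at $0$ as $2y^2$. Given $\varepsilon>0$, for small $r$ we have
$$v_{z\bar z}=\kappa(z,\bar z)\,g(v),\qquad\|v-2y^2\|_{C^2(Q)}\le\varepsilon, \tag{5}$$
with the following properties.

* The rescaled conformal factor $\kappa$ is holomorphic on $Q\times Q$. It satisfies $\overline{\kappa(\bar\zeta,\bar z)}=\kappa(z,\zeta)$ and $|\kappa-1|+|\nabla\kappa|\le\varepsilon$.
* The function $g:\mathbb R\to\mathbb R$ satisfies $g(0)=1$, $|g-1|\le\varepsilon$ and $\operatorname{Lip}g\le\varepsilon$. It equals $f(u_0-f(u_0)r^2t/4)/f(u_0)$ for $|t|\le20$, and is extended by constants.

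The letter $C$ now denotes absolute constants. We will fix small absolute constants, first $\eta$ and then $\varepsilon\le\eta$.

For a function $a$, write $a^*(w)=\overline{a(\bar w)}$. Let
$$D=\{w=x+iy:\ |x|<\pi/2,\ \sinh|y|<\cos x\}.$$
This set is convex. Since $|\sin w|^2=\sin^2x+\sinh^2y$, we have $|\sin w|<1$ in $D$ and $|\sin w|=1$ on $\partial D$.

Let $\mathcal A$ be the set of holomorphic functions $a$ on $D$ such that
$$a^*=a,\qquad a(0)=a'(0)=0,\qquad|a'|\le\eta .$$
To $a\in\mathcal A$ we attach
$$\psi(w)=w+ia(w),\qquad U=\psi(D),\qquad\gamma_a=\psi(D\cap\mathbb R),\qquad S=\psi^*\circ\psi^{-1}.$$
The map $\psi$ is bi-Lipschitz with constants near $1$, and $\overline U\subset Q$. The curve $\gamma_a$ is the graph $y=a(x)$, and $S$ is its Schwarz function.

The next two lemmas are proved in Sections 5 and 6.

**Lemma 7.** *For each $a\in\mathcal A$ there is a real $V\in C^2(U)$ such that*
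$$V_{z\bar z}=\kappa(z,\bar z)g(V)\ \text{ in }U,\qquad V=|\nabla V|=0\ \text{ on }\gamma_a,\qquad\operatorname{Lip}_U(V_z-\bar z+S)\le C\varepsilon .$$

The function $V$ has the same 2-jet at $0$ as $2y^2$. Since $V_z=0$ on $\gamma_a$,
$$V_z(x+iy)=(-2i+o(1))\,(y-a(x))\qquad\text{as }x+iy\to0. \tag{6}$$
Put $\varphi=v-V$ and $F=\varphi_z$. Since $(2y^2)_z=\bar z-z$, (5) gives
$$\operatorname{Lip}_U(F-S+z)\le C\varepsilon. \tag{7}$$
By the Hartman–Wintner theorem, either $\varphi\equiv0$ near $0$, or
$$F=cz^m+o(|z|^m),\qquad c\ne0,\quad m\ge2. \tag{8}$$
Call $m$ the *order* of $a$. In the first case the order is $\infty$.

**Lemma 8.** *If (8) holds, then $|F(\psi(w))|\le C|\sin w|^m$ on $D$. Moreover, there is a holomorphic function $H$ on $U$ with*
$$H=cz^m+O(z^{m+1}),\qquad|H'-S'+1|\le C\varepsilon .$$
*The constants do not depend on $a$ or $m$.*

### Proof of Theorem 3

We claim that if $a\in\mathcal A$ has finite order $m$, then some $\hat a\in\mathcal A$ has larger order.

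Let $z_n=x_n+iy_n\to0$ be nonzero critical points of $v$. By (6) and (8),
$$cz_n^m(1+o(1))=F(z_n)=-V_z(z_n)=(2i+o(1))(y_n-a(x_n)).$$
Hence $y_n=O(|z_n|^2)$, and $(y_n-a(x_n))/x_n^m\to c/(2i)$. Therefore $b=c/(2i)$ is **real**.

Using $\psi-\psi^*=2ia$, define
$$\tilde a=a+\frac{H\circ\psi}{2i}=\frac{(H-S+\mathrm{id})\circ\psi}{2i},\qquad\hat a=\frac{\tilde a+\tilde a^*}2 .$$
By Lemma 8, $|\hat a'|\le C\varepsilon$, which is at most $\eta$ for small $\varepsilon$. Since $b$ is real, $\hat a=a+bw^m+O(w^{m+1})$. Thus $\hat a\in\mathcal A$.

Let $\hat V$ and $\hat F$ correspond to $\hat a$. At $z=x+ia(x)$ we have $V_z=0$, so (6) for $\hat V$ gives
$$\hat F=F-\hat V_z=cx^m-2ibx^m+o(|x|^m)=o(|x|^m).$$
So the order of $\hat a$ exceeds $m$, as claimed.

Start from $a=0$ and iterate. If we reach an $a$ of infinite order, then $\nabla v=0$ on $\gamma_a$ near $0$. Otherwise we obtain $a_k\in\mathcal A$ of orders $m_k\to\infty$, and Lemma 8 gives
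$$|v_z(x+ia_k(x))|\le C|\sin x|^{m_k}\longrightarrow0\qquad(|x|<\pi/2).$$
By Montel's theorem a subsequence of $(a_k)$ converges to some $a\in\mathcal A$, and again $\nabla v=0$ on $\gamma_a$.

Near $0$, the critical set is contained in $\{v_y=0\}$, which is a graph over the $x$-axis. So it coincides with $\gamma_a$ near $0$. ∎

### Proof of Theorem 2

Suppose that $\operatorname{Max}(u)$ is infinite, and let $p$ be an accumulation point of it. Then $\operatorname{Max}(u)$ coincides near $p$ with a regular open arc through $p$. If $f=f(u)$, this follows from Theorem 3, because $u$ is constant on a critical arc. If $u$ is analytic, it follows by restricting $u-M$ to the analytic arc of Lemma 5.

The accumulation points therefore form a nonempty compact one-dimensional manifold without boundary. It contains a simple closed curve, and Theorem 1 applies. ∎

## 5. Proof of Lemma 7

The Cauchy problem must be solved on all of $U$, although $g$ is not analytic. We replace $g$ by a step function and construct the complexified level curves one at a time.

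Fix $h>0$, and put $t_j=jh$, $g_j=g(t_j)$ and $\delta=10^{-3}$. On $D\times D$ let
$$\Lambda(w,\omega)=\kappa(\psi(w),\psi^*(\omega))\,\psi'(w)\,(\psi^*)'(\omega),\qquad\iota(w,\omega)=(\bar\omega,\bar w),\qquad d=w-\omega .$$
Then $\overline{\Lambda\circ\iota}=\Lambda$. Choose $\eta$ so small that $|g_j\Lambda-1|\le\delta$ for all $j$.

We use the convex cones $\mathcal C_\alpha=\{\xi:|\operatorname{Re}\xi|\le\alpha\operatorname{Im}\xi\}$ and $\mathcal K=\operatorname{int}\mathcal C_{1/2}$. They are invariant under $\xi\mapsto-\bar\xi$. Multiplication by a number within $5\delta$ of $1$ maps $\mathcal K$ into $\mathcal C_1$, and maps $\mathcal C_{5\delta}\setminus\{0\}$ into $\mathcal K$.

Let $\ell(x)=\operatorname{arsinh}(\cos x)$ for $|x|\le\pi/2$, and $\ell=0$ elsewhere. Put $\rho(x+iy)=\ell(x)-|y|$. Then $D=\{\rho>0\}$, and $\{\rho\ge s\}$ is compact for $s>0$. Since $\ell$ is 1-Lipschitz,
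$$w_1-w\in\mathcal C_1\ \text{ and }\ w-w_2\in\mathcal C_1\quad\Longrightarrow\quad\rho(w)\ge\min\{\rho(w_1),\rho(w_2)\}. \tag{9}$$

### The induction

We construct open sets $D_j\subset D$, possibly empty, and holomorphic functions $\sigma_j:D_j\to D$ and $P_j:D_j\to\mathbb C$ with these properties.

**(a)** The graph $\Gamma_j$ of $\sigma_j$ is closed in $D\times D$ and $\iota$-invariant. Thus $\sigma_j$ maps $D_j$ onto its conjugate $D_j^*$, with inverse $\sigma_j^*$.

**(b)** $P_j+(P_j^*\circ\sigma_j)\,\sigma_j'=0$ and $|\sigma_j'-1|\le5\delta$.

**(c)** On $\Gamma_j$ we have $\operatorname{Im}d\ge0$, $|P_j+d|\le2\delta\operatorname{Im}d$ and $|t_j+d^2/2|\le2\delta(\operatorname{Im}d)^2$.

Since $t_j\ge0$ is real, (c) implies that $d\in\mathcal C_{2\delta}$ on $\Gamma_j$.

Start with $D_0=D$, $\sigma_0=\mathrm{id}$ and $P_0=0$. Suppose that stage $j$ is given, and write $\sigma=\sigma_j$.

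**Step 1: if $w_0\in D_j$, $w\in D$ and $w-w_0\in\mathcal K$, then $[w_0,w]\subset D_j$.**

Move a point $w'$ along the segment, starting from $w_0$. While it stays in $D_j$, we have $\sigma(w')-\sigma(w_0)\in\mathcal C_1$ by (b), and $w'-\sigma(w')\in\mathcal C_1$ by (c). By (9), $\sigma(w')$ stays in a compact subset of $D$. Since $\Gamma_j$ is closed, $w'$ cannot leave $D_j$.

**Step 2: the solution in one layer.** Integrating along segments, define on $D_j\times D$ and $D\times D_j^*$ respectively
$$p(w,\omega)=P_j(w)+g_j\int_{\sigma(w)}^\omega\Lambda(w,\omega')\,d\omega',$$
$$q(w,\omega)=\overline{p(\bar\omega,\bar w)}=P_j^*(\omega)+g_j\int_{\sigma^*(\omega)}^w\Lambda(w',\omega)\,dw'.$$
Let $W=\{(w,\omega)\in D_j\times D:\sigma(w)-\omega\in\mathcal K\}$. For $(w,\omega)\in W$, the conjugate of Step 1 gives $[\sigma(w),\omega]\subset D_j^*$. Then (b) gives $w-\sigma^*(\omega)\in\mathcal C_1$. Define a holomorphic function on $W$ by
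$$\Phi(w,\omega)=t_j+\int_{\sigma(w)}^\omega q(w,\omega')\,d\omega' .$$
Clearly $\Phi_\omega=q$. Since $q(w,\sigma(w))=P_j^*(\sigma(w))$, the identity in (b) gives $\Phi_w=p$. In particular $\Phi_{w\omega}=g_j\Lambda$.

On $W$ we have $\operatorname{Im}d>0$ and
$$|p+d|\le2\delta\operatorname{Im}d,\qquad|q-d|\le2\delta\operatorname{Im}d,\qquad|\Phi+d^2/2|\le2\delta(\operatorname{Im}d)^2. \tag{10}$$
To see this, note that $|\xi|\le2\operatorname{Im}\xi$ on $\mathcal C_1$. So whenever $\sigma(w)-\omega\in\mathcal C_1$,
$$|p+d|\le2\delta\operatorname{Im}(w-\sigma(w))+\delta|\sigma(w)-\omega|\le2\delta\operatorname{Im}d .$$
This is the first estimate. Applied at $\iota(w,\omega)$, it gives the second. For the third, integrate $\partial_\omega(\Phi+d^2/2)=q-d$ from $\sigma(w)$ to $\omega$. If $\operatorname{Im}d$ runs from $s_0$ to $s_1$, the integral has modulus at most $\int_{s_0}^{s_1}4\delta s\,ds=2\delta(s_1^2-s_0^2)$. Now add the bound from (c).

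**Step 3: the next level curve.** Let $\Gamma_{j+1}=\{(w,\omega)\in W:\Phi=t_{j+1}\}$, and take $(w,\omega)\in\Gamma_{j+1}$.

By (10), $w-\omega\in\mathcal C_{2\delta}$. By convexity, $w-\omega'\in\mathcal C_{2\delta}$ for all $\omega'\in[\sigma(w),\omega]$. Hence $q(w,\omega')\in\mathcal C_{5\delta}$. The mean value $q_{\rm av}$ of $q$ on this segment also lies in $\mathcal C_{5\delta}$, and $h=(\omega-\sigma(w))\,q_{\rm av}$. Therefore
$$\sigma(w)-\omega\in\mathcal C_{5\delta},\qquad|\sigma(w)-\omega|\ge h/C. \tag{11}$$

*$\Gamma_{j+1}$ is closed.* Suppose that $(w_n,\omega_n)\in\Gamma_{j+1}$ converges to $(w,\omega)\in D\times D$. By (9), $\sigma(w_n)$ stays in a compact subset of $D$. So $w\in D_j$ by (a), and $(w,\omega)\in W$ by (11). Hence $(w,\omega)\in\Gamma_{j+1}$.

*$\Gamma_{j+1}$ is $\iota$-invariant.* For $\omega'\in(\sigma(w),\omega]$, (11) and (b) give $w-\sigma^*(\omega')\in\mathcal K$. This says that $(\bar\omega',\bar w)\in W$. The function $\omega'\mapsto\overline{\Phi(\bar\omega',\bar w)}$ has derivative $q(w,\omega')$, and tends to $t_j$ as $\omega'\to\sigma(w)$. So it equals $\Phi(w,\omega')$ on the segment, and $\Phi(\bar\omega,\bar w)=t_{j+1}$.

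*$\Gamma_{j+1}$ is a graph.* For fixed $w$, the slice of $W$ is convex, and $\operatorname{Im}\Phi_\omega>0$ on it. So $\Phi(w,\cdot)$ is injective. By the implicit function theorem, $\Gamma_{j+1}$ is the graph of a holomorphic function $\sigma_{j+1}$ on an open set $D_{j+1}\subset D_j$. Moreover $\sigma_{j+1}'=-p/q$, and by (10)
$$|\sigma_{j+1}'-1|\le\frac{4\delta}{1-2\delta}\le5\delta .$$

Put $P_{j+1}(w)=p(w,\sigma_{j+1}(w))$. By $\iota$-invariance, $P_{j+1}^*(\omega)=q(w,\omega)$ on $\Gamma_{j+1}$. This gives (b), and (10) gives (c). The induction is complete.

Write $p_j,q_j,\Phi_j,W_j$ for the objects at stage $j$. By construction,
$$p_{j+1}(w,\omega)=p_j(w,\omega)+(g_{j+1}-g_j)\int_{\sigma_{j+1}(w)}^\omega\Lambda(w,\omega')\,d\omega' . \tag{12}$$

### Restriction to real points

Let $O_0=D\cap\{y>0\}$. Suppose inductively that
$$O_j=\{x+iy\in D:x\in I_j,\ y>y_j(x)\},$$
where $I_j$ is open and $y_j\ge0$ is analytic. Suppose also that the graph of $y_j$ is the relative boundary of $O_j$ in $D$, that it lies in $D_j$, and that $\sigma_j(w)=\bar w$ on it.

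By Step 1, $O_j\subset D_j$. For $w\in O_j$,
$$\sigma_j(w)-\bar w=i\int_{y_j(x)}^y\big(\sigma_j'(x+is)+1\big)\,ds\in\mathcal K .$$
So $V_j(w)=\Phi_j(w,\bar w)$ is defined on $O_j$, and it tends to $t_j$ at the graph of $y_j$. At $(w,\bar w)$ we have $p_j=\overline{q_j}$ and $d=2iy$. Therefore
$$\partial_yV_j=i(p_j-q_j)=2\operatorname{Im}q_j\in[3y,5y].$$
Thus $V_j$ is real and strictly increasing in $y$. By the implicit function theorem and the definition of $\Gamma_{j+1}$, the set $O_{j+1}=\{w\in O_j:V_j>t_{j+1}\}$ has the same properties. If $O_j\ne\emptyset$, then $t_j\le\frac52\ell(0)^2<3$, so there are only finitely many layers.

Define $V^h=V_j$ on $O_j\setminus O_{j+1}$. By (12), the gradients match across the interfaces, so $V^h$ is $C^1$. Both $V^h$ and its gradient vanish on the real axis.

Now regard $V^h$ as a function of $z=\psi(w)$, and put $S_k=\psi^*\circ\sigma_k\circ\psi^{-1}$. In the $j$-th layer, $V^h_{z\bar z}=g_j\kappa(z,\bar z)$ and $|g_j-g(V^h)|\le\varepsilon h$. By (12),
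$$V^h_z=\int_{S(z)}^{\bar z}\kappa(z,\zeta)\,d\zeta+\sum_{k=1}^j(g_k-g_{k-1})\int_{S_k(z)}^{\bar z}\kappa(z,\zeta)\,d\zeta .$$
Here $|S_k'|\le2$ and $\sum_k|g_k-g_{k-1}|\le3\varepsilon$. Hence $|\nabla(V^h_z-\bar z+S)|\le C\varepsilon$ in every layer.

The same construction, applied to $-a(-w)$ and $\kappa(-z,-\zeta)$, defines $V^h$ below $\gamma_a$ after the change $z\mapsto-z$. The two halves join in a $C^1$ way. Since $U$ is a bi-Lipschitz image of a convex set, $\operatorname{Lip}_U(V^h_z-\bar z+S)\le C\varepsilon$, uniformly in $h$.

As $h\to0$, a subsequence converges in $C^1(U)$ to a function $V$ with the same bound and the same Cauchy data. It solves $V_{z\bar z}=\kappa g(V)$ in the sense of distributions. By Schauder theory, $V\in C^2(U)$. ∎

## 6. Proof of Lemma 8

We divide by a power of a holomorphic function, as in [HW], and track the dependence on $m$.

Let $B=\sin\circ\,\psi^{-1}$. Then $|B|<1$ in $U$, $|B|\to1$ at $\partial U$, and $\operatorname{Lip}B\le C$. The only zero of $B$ is a simple zero at $0$. Put
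$$\mu=F_{\bar z}=\kappa\,(g(v)-g(V)),\qquad\nu=\mu/B^m,\qquad A=\sup_U|F/B^m| .$$
By (7) and (8), $A<\infty$ and $\operatorname{Lip}F\le C$. Also $|\mu|\le2\varepsilon|\varphi|$ and $\operatorname{Lip}\mu\le C\varepsilon$. For a bounded function $\nu$ on $Q$, the Cauchy transform
$$T\nu(z)=\frac1\pi\int_Q\frac{\nu(\xi)}{z-\xi}\,d^2\xi$$
is continuous, satisfies $\partial_{\bar z}T\nu=\nu$, and obeys $|T\nu|\le C\sup|\nu|$.

**Step 1: size estimates.** The function $k(x+iy)=\cos x-\sinh|y|$ is concave and nonnegative on $\overline D$, with $k(0)=1$. So $k(tw)\ge1-t$ for $w\in\overline D$ and $0\le t\le1$. Moreover $1-|\sin|^2\ge k^2$ on $\overline D$. The maximum modulus principle for $\sin(tw)/\sin w$ now gives
$$|\sin(tw)|\le e^{-(1-t)^2/2}\,|\sin w|\qquad(w\in D). \tag{13}$$
Integrating $\nabla\varphi$ along $t\mapsto\psi(tw)$, we get $|\varphi|\le CAm^{-1/2}|B|^m$. Hence
$$|\nu|\le C\varepsilon Am^{-1/2}. \tag{14}$$

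The function $F/B^m-T(\nu\mathbf 1_U)$ is bounded and holomorphic in $U\setminus\{0\}$, hence holomorphic in $U$. The maximum principle gives $A\le\sup|F|+C\varepsilon A$. For small $\varepsilon$, therefore, $A\le2\sup|F|$.

Take $s=\min\{1,2m^{-1/2}\}$. By (13), or by $F(0)=0$ if $s=1$,
$$|F(\psi(w))|\le|F(\psi((1-s)w))|+Cs\le A/4+Cs .$$
It follows that $A\le Cm^{-1/2}$, which proves the first assertion of the lemma. By (14),
$$|\nu|\le C\varepsilon/m. \tag{15}$$

**Step 2: the holomorphic correction.** Let $L=\{z\in U:|B(z)|^m\ge\frac12\}$. For $z_0\in L$ and $z\in U\setminus\{0\}$,
$$\nu(z)-\nu(z_0)=\frac{\mu(z)-\mu(z_0)-\nu(z)\big(B(z)^m-B(z_0)^m\big)}{B(z_0)^m}.$$
Since $\operatorname{Lip}(B^m)\le Cm$, (15) gives
$$|\nu(z)-\nu(z_0)|\le C\varepsilon|z-z_0|. \tag{16}$$
In particular $\nu|_L$ is $C\varepsilon$-Lipschitz. Extend it to a $C\varepsilon$-Lipschitz function on $Q$ bounded by $C\varepsilon/m$, and use this extension to define $\nu$ on $Q\setminus U$. Then (15) holds on $Q\setminus\{0\}$, and (16) holds for $z_0\in L$ and all $z\in Q\setminus\{0\}$.

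Since $T1=\bar z$ on $Q$, for $z_0\in L$ we have
$$T\nu(z)-T\nu(z_0)=\nu(z_0)(\bar z-\bar z_0)+\frac{z_0-z}\pi\int_Q\frac{\nu(\xi)-\nu(z_0)}{(z-\xi)(z_0-\xi)}\,d^2\xi .$$
By (15) and (16), this has modulus at most $C\varepsilon|z-z_0|$.

Put $E=B^m\,(T\nu-T\nu(0))$. Then $E_{\bar z}=\mu$ in $U$, and $E=o(|z|^m)$ at $0$. Using $|T\nu|\le C\varepsilon/m$ and $\operatorname{Lip}(B^m)\le Cm$, we also get
$$|E(z)-E(z_0)|\le C\varepsilon|z-z_0|\qquad(z_0\in L,\ z\in U).$$

So $H=F-E$ is holomorphic and equals $cz^m+O(z^{m+1})$. By (7), $|H'-S'+1|\le C\varepsilon$ on $L$. The set $U\setminus L$ is relatively compact in $U$, so the maximum principle extends this bound to $U$. ∎
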